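\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\clip}{clip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal Clique-Based Separators for Fat Objects,\\ Without the Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

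\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that finds a worst-case optimal clique-based separator in the intersection graph of $n$ fat objects in $\Reals^d$, for any fixed $d\geq 2$. The objects may be convex and of arbitrary sizes, or similarly sized, and the algorithm sees only the graph. The separator is partitioned into classes, each a union of $O(1)$ cliques, such that $\sum_t N_t^{d/(d-1)}=O(n)$, where $N_t$ counts the classes with at least $t$ vertices. This strengthens the separator theorem of de~Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden, and it yields their weighted tree decompositions without the similar-size assumption and in polynomial rather than subexponential time. We obtain robust $2^{O(n^{1-1/d})}$-time algorithms for \textsc{Independent Set}, \textsc{Feedback Vertex Set} and related problems on, for example, ball graphs with arbitrary radii.

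We also show that the weight of our separator is optimal for every concave weight function, and that achieving the same bound with single cliques as classes is at least as hard as finding a linear-size independent set in a $3$-colorable graph.
\end{abstract}

\section{Introduction}

The planar separator theorem~\cite{LT} owes much of its usefulness to two features: its bound is optimal, and a separator attaining the bound can be found efficiently from the graph. Geometric intersection graphs have a separator theory of their own, in which separators are built from cliques. There, however, the constructions cut through a geometric representation, and a representation is hard to find when only the graph is given. The goal of this paper is a separator theorem for fat objects that has both features of the planar one.

A compact object in $\Reals^d$ is \emph{$\alpha$-fat} if, for some $R>0$, it contains a ball of radius $\alpha R$ and lies in a ball of radius $R$. Objects are \emph{similarly sized} if their diameters differ by a factor of at most~$\sigma$. Throughout, $d\geq 2$, $\alpha>0$ and $\sigma\geq 1$ are fixed, and all constants, including the exponents of polynomial running times, may depend on them. A \emph{fat graph} is the intersection graph of a finite family of $\alpha$-fat objects in $\Reals^d$ that are all convex, or similarly sized. A vertex set $S$ of an $n$-vertex graph is a \emph{$\beta$-balanced separator} if the other vertices can be split into two sets of size at most $\beta n$ with no edge between them. The \emph{weight} of a family $\cC$ of disjoint vertex sets, with respect to a function $\gamma$, is $\sum_{C\in\cC}\gamma(|C|)$. For a partition $\cP$ of the vertices, $G_\cP$ is the graph obtained by contracting each class.

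De~Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden~\cite{BBKMZ} based a framework for $2^{O(n^{1-1/d})}$-time algorithms on two theorems, both for $\gamma(t)=O(t^{1-1/d-\eps})$. Their separator theorem \cite[Theorem~1]{BBKMZ} gives every fat graph a balanced separator with a clique partition of weight $O(n^{1-1/d})$; it needs the objects as input. Their main algorithmic theorem \cite[Theorem~12]{BBKMZ} needs only the graph. It gives a partition $\cP$ into connected unions of $O(1)$ cliques, and a tree decomposition of $G_\cP$ whose bags have weight $O(n^{1-1/d})$. But it applies only to similarly sized objects, and it takes $2^{O(n^{1-1/d})}$ time. They asked whether the size assumption can be dropped, and whether clique decompositions can be found without the geometry.

Later work has kept one of these two restrictions. Clique-based separators for further classes of objects~\cite{BKMT} use a representation, and the representation-free algorithm of Marin, Raymond and Watrigant~\cite{MRW} for \textsc{Hamiltonian Cycle} assumes similar sizes. General-purpose tools do not close the gap. Linear programming relaxations lose logarithmic factors~\cite{CCEL}, and the algorithm of Dallard \emph{et al.}~\cite{DFGKM} for tree decompositions of independence number $O(k)$ takes $2^{O(k^2)}n^{O(k)}$ time, which is too slow for $k\geq\sqrt n$; see also~\cite{LPR}. There is a gap even for ordinary separators. Balls of ply $k$ have separators of size $O(k^{1/d}n^{1-1/d})$~\cite{MTTV}, but the best bound we know of that is achieved in polynomial time from the graph alone, due to Spalding-Jamieson~\cite{SJ}, is larger by a factor $\sqrt{\log\Delta}$, where $\Delta$ is the maximum degree.

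\paragraph*{Our first contribution: optimal separators from the graph alone.}
A \emph{$\kappa$-cluster} is a vertex set that induces a connected subgraph with independence number at most $\kappa$. For a family $\cC$ of disjoint vertex sets, let $N_t(\cC)$ be the number of its members with at least $t$ vertices, and put
\[
\|\cC\|:=\Big(\sum_{t\geq 1}N_t(\cC)^{d/(d-1)}\Big)^{1-1/d}.
\]

\begin{theorem}\label{thm:sep}
There is a constant $\kappa$ and a deterministic polynomial-time algorithm that, given an $n$-vertex fat graph without a representation, computes a $(2/3)$-balanced separator $S$ and a partition $\cC$ of $S$ into $\kappa$-clusters with $\|\cC\|=O(n^{1-1/d})$. Every $\kappa$-cluster is a union of at most $\kappa^2$ cliques, so $S$ also has a partition into cliques that satisfies such a bound.
\end{theorem}

The theorem mentions no function $\gamma$, because one separator serves all of them. Call $\gamma$ a \emph{weight function} if it is concave and nondecreasing with $\gamma(0)=0<\gamma(1)$, and write $\gamma'(t):=\gamma(t)-\gamma(t-1)$. By H\"older's inequality,
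\begin{equation}\label{eq:holder}
\sum_{C\in\cC}\gamma(|C|)=\sum_{t=1}^n\gamma'(t)N_t(\cC)\leq \Gamma_\gamma(n)\,\|\cC\|,
\qquad\text{where }\ \Gamma_\gamma(n):=\Big(\sum_{t=1}^n\gamma'(t)^d\Big)^{1/d}.
\end{equation}
Hence the weight is $O(n^{1-1/d})$ whenever $\sum_t\gamma'(t)^d$ converges. This covers the range of~\cite{BBKMZ}, and also functions growing like $t^{1-1/d}/\log^b t$ with $b>1/d$. Theorem~\ref{thm:sep} also removes the factor $\sqrt{\log\Delta}$ mentioned above, for fixed $d$ (Remark~\ref{rem:sparse}). Our second theorem gives the tree decompositions; Table~\ref{tab:results} compares both theorems with those of~\cite{BBKMZ}.

\begin{theorem}\label{thm:td}
Given an $n$-vertex fat graph $G$ without a representation, one can compute in deterministic polynomial time a partition $\cP$ of its vertices into $\kappa$-clusters and a tree decomposition of $G_\cP$ such that:
\begin{enumerate}
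\item[(i)] every bag $\cB$ satisfies $\|\cB\|=O(n^{1-1/d})$;
\item[(ii)] in the case of similarly sized objects, $G_\cP$ has maximum degree $O(1)$ and every bag satisfies the stronger bound $\sum_{C\in\cB}|C|^{1-1/d}=O(n^{1-1/d})$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\hline
Result & Objects & Input & Time & Weight $O(n^{1-1/d})$ when\\
\hline
\cite[Theorem~1]{BBKMZ} & convex or sim.\ sized & objects & polynomial & $\gamma(t)=O(t^{1-1/d-\eps})$\\
Theorems~\ref{thm:sep}, \ref{thm:td}(i) & convex or sim.\ sized & graph & polynomial & $\sum_t\gamma'(t)^d<\infty$\\
\hline
\cite[Theorem~12]{BBKMZ} & sim.\ sized & graph & $2^{O(n^{1-1/d})}$ & $\gamma(t)=O(t^{1-1/d-\eps})$\\
Theorem~\ref{thm:td}(ii) & sim.\ sized & graph & polynomial & $\gamma(t)=O(t^{1-1/d})$\\
\hline
\end{tabular}
\caption{Separators and tree decompositions for fat objects. By Theorem~\ref{thm:lower}, both of our conditions on $\gamma$ are necessary as well as sufficient.}\label{tab:results}
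\end{table}

An algorithm is \emph{robust}~\cite{RS} if, on every input graph, it either solves the problem or correctly reports that the graph is outside the intended class.

\begin{corollary}\label{cor:alg}
\textsc{Independent Set}, \textsc{Vertex Cover}, \textsc{Maximum Induced Forest}, \textsc{Feedback Vertex Set}, \textsc{Connected Vertex Cover} and \textsc{Connected Feedback Vertex Set} have robust $2^{O(n^{1-1/d})}$-time algorithms on fat graphs, also with vertex weights.
\end{corollary}

The running time is that of~\cite{BBKMZ}; what is new is that neither a representation nor similar sizes are needed.\footnote{The matching lower bounds of~\cite{BBKMZ} assume the Exponential Time Hypothesis, which recent manuscripts claim to refute; see~\cite{KKN}. Nothing in this paper depends on that hypothesis or on its refutation.} To our knowledge this was open even for \textsc{Independent Set} on disk graphs.

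Our proof follows the plan of Spielman and Teng~\cite{ST} and of~\cite{SJ}: the unknown objects serve only to show that a relaxation has a good solution. We start from the semidefinite program for vertex expansion (see~\cite{KLT,SJ}) and add two ingredients. The first is a volume constraint on every independent set, which makes the program insensitive to large cliques. The second is a smoothing lemma that lets us project the solution onto a line with only a constant loss. This lemma is inspired by the gentle partitions of unity of Lee and Naor~\cite{LN}.

\paragraph*{Our second contribution: matching lower bounds.}
Both bounds are optimal for every weight function, already for balls.

\begin{theorem}\label{thm:lower}
Fix $\beta<1$ and $\kappa\geq1$. For every weight function $\gamma$ and every $n$ there is a family of $\Theta(n)$ balls in $\Reals^d$ such that every partition of a $\beta$-balanced separator into $\kappa$-clusters has weight
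\[
\Omega\big(n^{1-1/d}\,\Gamma_\gamma(n)\big).
\]
For congruent balls the same holds with the bound $\Omega\big(n^{1-1/d}\max_{1\leq t\leq n}\gamma(t)/t^{1-1/d}\big)$. The implied constants do not depend on $\gamma$.
\end{theorem}

For example, at the endpoint $\gamma(t)=t^{1-1/d}$ the worst-case weight is $\Theta(n^{1-1/d}\log^{1/d}n)$ for arbitrary sizes and $\Theta(n^{1-1/d})$ for similar sizes. Finally, one would like the algorithm to output cliques instead of clusters. We show that this would find linear-size independent sets in $3$-colorable graphs (Theorem~\ref{thm:hard}), a task that is $\mathsf{NP}$-hard according to a recent preprint~\cite{OAI}.

\section{The algorithmic framework}

Let $G=(V,E)$ be an $n$-vertex fat graph, and let $o_v$ be the unknown object of the vertex $v$. Induced subgraphs of $G$ are again fat graphs. We write $\ind(X)$ for the independence number of $G[X]$, $B(z,R)$ for the closed ball with center $z$ and radius $R$, and $\clip(s):=\min(1,\max(0,s))$.

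\subsection{Orderings and layouts for fat objects}\label{sec:layouts}

Let $D$ be the smallest diameter of an object. We use fatness through the following lemma.

\begin{lemma}\label{lem:fat}
Let $R\geq D$. Every object $o$ that meets $B(z,2R)$ contains a ball of radius $\frac{\alpha}{2}\min(\diam o,R)$ that lies in $B(z,(2+\sigma)R)$.
\end{lemma}
\begin{proof}
The object contains a ball of radius $\frac\alpha2\diam o$. If $\diam o\leq\sigma R$, then $o\subseteq B(z,(2+\sigma)R)$ and we are done. Otherwise the objects are not similarly sized, so $o$ is convex. Shrink $o$ by the factor $R/\diam o$ towards a point of $o\cap B(z,2R)$. The copy is contained in $o$, and the first case applies to it.
\end{proof}

Given an ordering of $V$, let $N^+[v]$ consist of $v$ and its later neighbors. Order the objects by increasing diameter, and apply Lemma~\ref{lem:fat} with $z\in o_v$ and $R=\diam o_v$. It shows that a grid with a constant number $\kappa$ of points stabs all objects of $N^+[v]$. This defines the constant $\kappa$.

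Call an ordering a \emph{$\kappa$-ordering} if $\ind(N^+[v])\leq\kappa$ for all $v$; such orderings are studied in~\cite{AADK,YB}. Every induced subgraph of $G$ has one. So we can compute one in polynomial time, by repeatedly removing a vertex whose closed neighborhood in the remaining graph has no independent set of size $\kappa+1$. We fix such an ordering. It need not agree with the order of the diameters.

The \emph{greedy partition} of a set $X\subseteq V$ is formed by taking the first vertex $v$ of $X$, removing the class $N^+[v]\cap X$ with \emph{center} $v$, and repeating. The centers are independent, so $X$ is partitioned into at most $\ind(X)$ $\kappa$-clusters. The same procedure for the order of the diameters shows that $\kappa\ind(X)$ points stab all objects of $X$. In particular, \emph{every $\kappa$-cluster is stabbed by $\kappa^2$ points, and so is a union of at most $\kappa^2$ cliques.}

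The \emph{volume} of a function $r\colon V\to\Reals_{\geq0}$ is
\[
\vol(r):=\max\Big\{\sum_{v\in I}r(v)^d : I\subseteq V\text{ is independent}\Big\}.
\]
We say that $\pi\colon V\to\Reals_{\geq0}$ \emph{certifies} $r$ if $r(v)^d\leq\pi[v]$ for all $v$, where $\pi[v]:=\sum_{u:\,v\in N^+[u]}\pi(u)$. The next lemma is the local-ratio argument of~\cite{AADK,YB}.

\begin{lemma}\label{lem:cert}
If $\pi$ certifies $r$, then $\vol(r)\leq\kappa\sum_u\pi(u)$. Conversely, given $r$, one can compute in polynomial time a function $\pi$ that certifies $r$ and has $\sum_u\pi(u)\leq\vol(r)$.
\end{lemma}
\begin{proof}
For every set $I$ we have $\sum_{v\in I}\pi[v]=\sum_u\pi(u)\,|N^+[u]\cap I|$, which gives the first claim. For the second, scan the vertices in order and let $\pi(v)\geq0$ be minimal subject to $\pi[v]\geq r(v)^d$. Then scan them backwards, and add $v$ to $I$ if $\pi(v)>0$ and no neighbor of $v$ is in $I$. The set $I$ is independent, and it meets $N^+[u]$ whenever $\pi(u)>0$. Hence $\sum_u\pi(u)\leq\sum_{v\in I}\pi[v]=\sum_{v\in I}r(v)^d$.
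\end{proof}

We shall replace the objects by intervals on a line.

\begin{definition}
A \emph{layout} of $G$ is a pair of functions $h,\ell\colon V\to[0,1]$ with $|h(u)-h(v)|\leq\ell(u)+\ell(v)$ for every edge $uv$. Thus the \emph{intervals} $[h(v)-\ell(v),h(v)+\ell(v)]$ of adjacent vertices intersect. The volume of the layout is $\vol(\ell)$. The layout is \emph{$\delta$-spread} if $h$ takes each of the values $0$ and $1$ on at least $\delta n$ vertices.
\end{definition}

Let $\delta_0:=1/(2\cdot9^d)$. A good layout exists by the smallest-ball argument used in~\cite{HQ,BBKMZ}.

\begin{lemma}\label{lem:exists}
If $n>1/\delta_0$, then $G$ has a $\delta_0$-spread layout of volume $O(1)$.
\end{lemma}
\begin{proof}
Choose distinct points $w_v\in o_v$, and let $B(z,R)$ be a smallest ball containing at least $\delta_0n$ of them. Then $R>0$. The ball $B(z,2R)$ is covered by $9^d$ balls of radius $R/2$, so it contains fewer than $n/2$ of the points. Put $f(w):=\clip(|w-z|/R-1)$ and $h(v):=f(w_v)$. Let $\ell(v):=\min(1,\diam(o_v)/R)$ if $o_v$ meets $B(z,2R)$, and $\ell(v):=0$ otherwise. Then $|f(w)-h(v)|\leq\ell(v)$ for all $w\in o_v$, so $(h,\ell)$ is a $\delta_0$-spread layout.

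Let $R':=\max(R,D)$, and note that $\ell(v)R'\leq\min(\diam o_v,R')$. By Lemma~\ref{lem:fat}, each $o_v$ with $\ell(v)>0$ contains a ball of radius $\alpha\ell(v)R'/2$ inside $B(z,(2+\sigma)R')$. For an independent set these balls are disjoint. Hence $\vol(\ell)\leq(2(2+\sigma)/\alpha)^d$.
\end{proof}

\subsection{Finding a layout without the objects}

The main work of the paper is the following algorithmic version of Lemma~\ref{lem:exists}.

\begin{theorem}\label{thm:layout}
There are constants $\delta>0$ and $n_0$ such that, for $n>n_0$, a $\delta$-spread layout of volume $O(1)$ can be computed from $G$ in deterministic polynomial time.
\end{theorem}

\paragraph*{Step 1: Relaxing numbers to vectors.}

\begin{lemma}\label{lem:sdp}
For $n>1/\delta_0$ one can compute in polynomial time vectors $p_v\in\Reals^n$ with $|p_v|\leq2$, radii $r(v)\geq1/n$, and a function $\pi$ certifying $r$, such that
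\[
\sum_u\pi(u)=O(1),\qquad \frac1{n^2}\sum_{u,v\in V}|p_u-p_v|^2\geq\delta_0^2,\qquad |p_u-p_v|\leq r(u)+r(v)\ \text{ for all }uv\in E.
\]
\end{lemma}
\begin{proof}
Let $K$ be a large constant. Consider the constraints
\begin{gather*}
|p_v|^2\leq4,\qquad \frac1{n^2}\sum_{u,v}|p_u-p_v|^2\geq\delta_0^2,\qquad |p_u-p_v|^2\leq y_u+y_v\quad(uv\in E),\\
y_v\geq n^{-2},\qquad y_v^{d/2}\leq\pi[v],\qquad \pi(v)\geq0,\qquad\sum_u\pi(u)\leq K.
\end{gather*}
Since $d\geq2$, they are convex in $y$, $\pi$ and the Gram matrix of the $p_v$. Any solution proves the lemma, with $r(v):=\sqrt{y_v}$.

Take the layout $(h,\ell)$ of Lemma~\ref{lem:exists}, the Gram matrix $hh^{\mathsf T}+n^{-2}\,\mathrm{Id}$, and $y_v:=2\ell(v)^2+2n^{-2}$. Then $\vol(\sqrt y)=O(1)$. Let $\pi$ be the certificate for $\sqrt y$ from Lemma~\ref{lem:cert}, increased by $1/n$ at every vertex. This point satisfies all constraints, including positive semidefiniteness, with slack $\Omega(n^{-2})$. So the feasible region contains a ball of radius $n^{-O(1)}$. All variables are bounded by constants, and hence the ellipsoid method~\cite{GLS} finds a feasible point in polynomial time.
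\end{proof}

\paragraph*{Step 2: Smoothing.}
A random projection stretches each edge by $O(1)$ on average. However, the interval of a vertex may have to reach many neighbors, and the worst of $\Delta$ edges can be stretched by $\sqrt{\log\Delta}$. To avoid this, we first replace each vector by an average of other vectors, with coefficients that vary slowly. We write $\Lip(f,B)$ for the Lipschitz constant of $f$ on $B$.

\begin{lemma}\label{lem:smooth}
Let $a\geq2$. Let $B_i=B(z_i,\rho_i)$, for $1\leq i\leq m$, be balls of positive radii in $\Reals^n$, and let $M:=(\sum_i\rho_i^a)^{1/a}$. There are functions $\mu_1,\dots,\mu_m\colon\bigcup_jB_j\to[0,1]$ with $\sum_i\mu_i=1$ such that
\begin{enumerate}
\item[(i)] $\sum_i\mu_i(p)\,|p-z_i|=O(M)$ for every $p\in\bigcup_jB_j$;
\item[(ii)] $\sum_i\Lip(\mu_i,B_j)\,|z_i-z_j|=O(1)$ for every $j$.
\end{enumerate}
The implied constants depend only on $a$.
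\end{lemma}
\begin{proof}
For $t>0$ and a point $p$, define
\[
s_i:=t+|p-z_i|,\qquad\Lambda:=\sum_i\Big(\frac{2\rho_i}{s_i}\Big)^a,\qquad\lambda_i:=\frac{a(2\rho_i)^a}{s_i^{a+1}},\qquad\lambda:=\sum_i\lambda_i.
\]
Then $\lambda=-\partial\Lambda/\partial t$ and $\sum_i\lambda_is_i=a\Lambda$. Let $\varphi(s):=2\max(0,1-s)$, and put
\[
\mu_i(p):=\int_0^\infty\lambda_i\,\varphi(\Lambda)\,dt.
\]
If $p\in B_j$ and $t\leq\rho_j$, then $s_j\leq2\rho_j$, so $\Lambda\geq1$ and the integrand vanishes. As $t\to\infty$, the function $\Lambda$ decreases to $0$. Hence $\sum_i\mu_i(p)=\int_0^1\varphi(s)\,ds=1$.

For (i) we use $|p-z_i|\leq s_i$ and $\Lambda\leq(2M/t)^a$ to get
\[
\sum_i\mu_i(p)|p-z_i|\leq a\int_0^\infty\Lambda\,\varphi(\Lambda)\,dt\leq2a\int_0^\infty\min\big(1,(2M/t)^a\big)\,dt\leq8aM.
\]

For (ii), fix $j$ and $t\geq\rho_j$, and let a bar denote the value at $p=z_j$. For $p\in B_j$ we have $|s_i-\bar s_i|\leq\rho_j\leq t\leq\min(s_i,\bar s_i)$, and so $\bar s_i/2\leq s_i\leq2\bar s_i$. In particular $\Lambda\geq2^{-a}\bar\Lambda$, so the integrand vanishes on all of $B_j$ unless $\bar\Lambda\leq2^a$. Since $s_i$ is $1$-Lipschitz in $p$, the same comparison gives
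\[
\sup_{B_j}\lambda_i=O(\bar\lambda_i),\qquad\Lip(\lambda_i,B_j)=O(\bar\lambda_i/\bar s_i),\qquad\Lip(\Lambda,B_j)=O(\bar\lambda).
\]
On $[0,\infty)$ the function $\varphi$ is $2$-Lipschitz and at most $2$. Thus $\Lip(\lambda_i\varphi(\Lambda),B_j)=O(\bar\lambda_i/\bar s_i+\bar\lambda_i\bar\lambda)$. Multiply by $|z_i-z_j|\leq\bar s_i$ and sum over $i$. When $\bar\Lambda\leq2^a$, this gives
\[
\sum_i\Lip(\lambda_i\varphi(\Lambda),B_j)\,|z_i-z_j|=O(\bar\lambda+a\bar\Lambda\bar\lambda)=O(\bar\lambda).
\]
Finally, the integral of $\bar\lambda=-d\bar\Lambda/dt$ over $\{t:\bar\Lambda\leq2^a\}$ is at most $2^a$.
\end{proof}

\paragraph*{Step 3: Projecting onto a line.}
The radii of an independent set have a bounded sum of $d$-th powers. Once the large radii are set aside, the sum of their $(d+1)$-st powers is therefore small, and smoothing hardly moves the vectors.

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
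Take $p_v$, $r$ and $\pi$ from Lemma~\ref{lem:sdp}. By Lemma~\ref{lem:cert}, $\vol(r)=O(1)$. The \emph{leaders} of a set $X\subseteq V$ are the vertices of a maximal independent subset of $X$, chosen greedily in order of decreasing $r$. Every $v\in X$ is equal or adjacent to a leader $w$ with $r(w)\geq r(v)$. We fix one and call it the leader of $v$ in $X$. Note that $|p_v-p_w|\leq2r(w)$.

Let $U:=\{v:r(v)\leq\eps\}$, for a constant $\eps>0$ chosen below, and let $c_1,\dots,c_m$ be the leaders of~$U$. Apply Lemma~\ref{lem:smooth} with $a:=d+1$, $z_i:=p_{c_i}$ and $\rho_i:=6r(c_i)$. Define
\[
q_v:=\sum_i\mu_i(p_v)z_i\quad\text{for }v\in U,\qquad q_v:=p_v\quad\text{for }v\notin U.
\]
Then $|q_v|\leq2$. Since $M^{d+1}\leq6^{d+1}\eps\vol(r)$, part (i) of the lemma lets us fix $\eps$ so that $|q_v-p_v|\leq\delta_0/4$ for all $v$. By Minkowski's inequality,
\begin{equation}\label{eq:spread}
\frac1{n^2}\sum_{u,v}|q_u-q_v|^2\geq\delta_0^2/4.
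\end{equation}

Let $\xi\in\{-1,1\}^n$ have uniform, $2d$-wise independent coordinates, drawn from an explicit sample space of size $n^{O(d)}$~\cite{ABI}. For every vector $w$, expanding the powers gives
\begin{equation}\label{eq:moments}
\Ex\langle\xi,w\rangle^2=|w|^2,\qquad\Ex\langle\xi,w\rangle^{2d}=O(|w|^{2d}).
\end{equation}
Put $g(v):=\langle\xi,q_v\rangle$. Let $b$ be a median of $g$, and let $\tau:=\delta_0/8$. Define
\[
h(v):=\clip\big(\pm(g(v)-b)/\tau\big),\qquad\ell(v):=\max\big\{|h(v')-h(v)|:v'\in N[v],\ r(v')\leq r(v)\big\},
\]
where the common sign is chosen to maximize $|h^{-1}(1)|$. For every $\xi$ this is a layout, because each edge is accounted for by an endpoint with the larger value of $r$.

\medskip\noindent\emph{The spread.}
Choose $u,v\in V$ uniformly and independently, and let $W:=(g(u)-g(v))^2$. By \eqref{eq:spread} and \eqref{eq:moments}, $\Ex W\geq\delta_0^2/4=16\tau^2$ and $\Ex W^2=O(1)$. The Paley--Zygmund inequality gives a constant $\theta>0$ with $\Pr[W\geq4\tau^2]\geq2\theta$. So with probability at least $\theta$ over $\xi$, at least $\theta n^2$ ordered pairs satisfy $|g(u)-g(v)|\geq2\tau$. Each such pair contains a vertex with $|g-b|\geq\tau$. Hence there are at least $\theta n/2$ such vertices, and $|h^{-1}(1)|\geq\theta n/4$. Also $|h^{-1}(0)|\geq n/2$. The layout is then $\delta$-spread for $\delta:=\theta/4$.

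\medskip\noindent\emph{The volume.}
Let $Z_j:=\sum_i\Lip(\mu_i,B_j)\,|\langle\xi,z_i-z_j\rangle|$. By Minkowski's inequality, \eqref{eq:moments} and Lemma~\ref{lem:smooth}(ii), we have $\Ex Z_j^d=O(1)$. If $v,v'\in U$ and $p_v,p_{v'}\in B_j$, then $\sum_i\mu_i=1$ gives
\begin{equation}\label{eq:lip}
|g(v)-g(v')|=\Big|\sum_i\big(\mu_i(p_v)-\mu_i(p_{v'})\big)\langle\xi,z_i-z_j\rangle\Big|\leq Z_j\,|p_v-p_{v'}|.
\end{equation}

Fix $u\in V$. The set $N^+[u]\cap U$ has at most $\kappa$ leaders, and each of these has its own leader $c_j$ in~$U$. Let $J(u)$ be the set of these at most $\kappa$ indices $j$; it does not depend on $\xi$. Consider a vertex $v\in N^+[u]\cap U$. Let $w$ be its leader in this set, and let $c_j$ be the leader of $w$ in $U$. Every $v'\in N[v]$ with $r(v')\leq r(v)$, including $v$ itself, lies in $U$ and satisfies
\[
|p_{v'}-z_j|\leq2r(v)+2r(w)+2r(c_j)\leq\rho_j.
\]
So \eqref{eq:lip} yields $\ell(v)\leq2Z_jr(v)/\tau$. For $v\notin U$ we simply have $\ell(v)\leq1\leq r(v)/\eps$. Therefore
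\[
\big(\ell(v)/r(v)\big)^d\leq A_u:=\eps^{-d}+(2/\tau)^d\sum_{j\in J(u)}Z_j^d\qquad\text{for all }v\in N^+[u].
\]
Since $\pi$ certifies $r$, it follows that $u\mapsto A_u\pi(u)$ certifies $\ell$. By Lemma~\ref{lem:cert},
\[
\Ex\vol(\ell)\leq\kappa\sum_u\pi(u)\,\Ex A_u=O(1).
\]

\medskip\noindent\emph{The algorithm.}
By Markov's inequality, $\vol(\ell)\leq(2/\theta)\,\Ex\vol(\ell)$ with probability at least $1-\theta/2$. So some $\xi$ gives a $\delta$-spread layout of volume $O(1)$. We try every $\xi$ in the sample space, estimate the volumes within a factor $\kappa$ by Lemma~\ref{lem:cert}, and return the $\delta$-spread layout with the smallest estimate.

For large $n$, computing $g$ with additive error $1/n$ affects only the constants above, because the function $1/n$ has volume at most $1$. This precision is reached in polynomial time by Riemann sums. Indeed, the integrands defining $\mu_i(p_v)$ vanish for $t\leq1/n$, they are $n^{O(1)}$-Lipschitz in $t$, and the range $t\geq T$ contributes $O(T^{-a})$ in total.
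\end{proof}

\subsection{From layouts to separators}

Let $(h,\ell)$ be a $\delta$-spread layout. For $0<x<1$, let $S_x$ be the set of vertices whose intervals contain~$x$. Each component of $G-S_x$ lies in $\{h<x\}$ or in $\{h>x\}$, so it has at most $(1-\delta)n$ vertices. There are $O(n)$ distinct sets $S_x$, and we now show that one of them has a good partition.

\begin{lemma}\label{lem:sweep}
Given a $\delta$-spread layout of volume $O(1)$, one can compute in polynomial time a $(1-\delta)$-balanced separator and a partition $\cC$ of it into $\kappa$-clusters with $\|\cC\|=O(n^{1-1/d})$.
\end{lemma}
\begin{proof}
Round each $\max(\ell(v),1/n)$ up to a power of two and call the result $\ell(v)$. The volume remains $O(1)$. Let $S_{x,j}:=\{v\in S_x:\ell(v)=2^{-j}\}$ for $j\geq0$, and let $L:=16\vol(\ell)$. We claim that some $x$ satisfies
\begin{equation}\label{eq:good}
\sum_j2^j|S_{x,j}|\leq8n\qquad\text{and}\qquad\ind(S_{x,j})\leq L\,2^{j(d-1)}\ \text{ for all }j.
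\end{equation}
The integral of the sum over $x$ is at most $2n$, so the first condition fails on a set of measure at most~$1/4$.

For every $x$ at which the second condition fails, choose a violating index $j$, an independent set $I_x\subseteq S_{x,j}$ with more than $L2^{j(d-1)}$ vertices, and put $J_x:=[x-2^{1-j},x+2^{1-j}]$. The intervals of the vertices of $I_x$ lie in $J_x$, and $\sum_{v\in I_x}\ell(v)^d>L2^{-j}=L|J_x|/4$. Select a maximal family of disjoint intervals $J_x$ greedily, longest first. The corresponding sets $I_x$ are disjoint and their union is independent, so the selected intervals have total length at most $4\vol(\ell)/L=1/4$. Doubling them about their midpoints covers every failing $x$. Thus the second condition fails on a set of measure at most $1/2$, which proves the claim.

For $x$ as in \eqref{eq:good}, let $\cC$ be the union of the greedy partitions of the sets $S_{x,j}$. List its classes as $C_1,C_2,\dots$ in order of increasing $j$. If $C_i\subseteq S_{x,j}$, then $i\leq\sum_{k\leq j}L2^{k(d-1)}\leq2L\,2^{j(d-1)}$, so $i^{1/(d-1)}=O(2^j)$. Over any $N$ distinct positive integers $i$, the sum of $i^{1/(d-1)}$ is at least $\int_0^Ns^{1/(d-1)}\,ds\geq\frac12N^{d/(d-1)}$. Hence
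\[
\sum_tN_t(\cC)^{d/(d-1)}\leq2\sum_t\ \sum_{i:\,|C_i|\geq t}i^{1/(d-1)}=2\sum_i|C_i|\,i^{1/(d-1)}=O\Big(\sum_j2^j|S_{x,j}|\Big)=O(n).
\]
The algorithm forms this partition for each of the sets $S_x$ and keeps the best.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
As long as some component has more than $n/2$ vertices, delete from it the separator given by Theorem~\ref{thm:layout} and Lemma~\ref{lem:sweep}. (If it has at most $n_0$ vertices, delete all of them, as singleton classes.) This stops after $O(1)$ rounds, and the remaining components can be grouped into two sides of size at most $2n/3$. The numbers $N_t$ are additive, so $\|\cC\cup\cC'\|\leq\|\cC\|+\|\cC'\|$, and the bound follows. We saw in Section~\ref{sec:layouts} that each cluster splits into at most $\kappa^2$ cliques. This multiplies each $N_t$ by at most $\kappa^2$.
\end{proof}

\begin{remark}\label{rem:sparse}
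The optimal bounds for ordinary separators can now be attained from the graph as well. If the objects have ply $k$, then clusters have at most $\kappa^2k$ vertices, and H\"older's inequality gives $|S|=\sum_{t\leq\kappa^2k}N_t(\cC)=O(k^{1/d}n^{1-1/d})$.

Next, the vertices that precede all their neighbors in a random order are independent, so $\sum_v\ell(v)^d/(\deg v+1)\leq\vol(\ell)$. By H\"older's inequality and concavity,
\[
\int_0^1|S_x|\,dx\leq2\sum_v\ell(v)=O\Big(\Big(\sum_v(\deg v+1)^{1/(d-1)}\Big)^{1-1/d}\Big)=O\big((n+|E|)^{1/d}n^{1-2/d}\big).
\]
This is the bound of Fox and Tidor~\cite{FT}. Their algorithm, like that of~\cite{SJS}, uses the objects.
\end{remark}

\subsection{From separators to tree decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
(i) Apply Theorem~\ref{thm:sep} and recurse on the components that remain. Let $\cP$ consist of all classes produced. At each node of the recursion tree, let the bag consist of the classes produced at that node and at its ancestors. Adjacent classes are produced on a common root-to-leaf path, so this is a tree decomposition of $G_\cP$. Every bag has norm $\sum_{i\geq0}O\big(((2/3)^in)^{1-1/d}\big)=O(n^{1-1/d})$.

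(ii) Let $\cP$ be the greedy partition of $V$. The centers correspond to disjoint objects, and the centers of adjacent classes are within distance $O(D)$. So a packing argument bounds the maximum degree $\Delta$ of $G_\cP$ by a constant, as in \cite[Lemma~9]{BBKMZ}.

Take the layout of Theorem~\ref{thm:layout}, and let $\ell_C:=\max_{v\in C}\ell(v)$ for $C\in\cP$. A proper coloring of $G_\cP$ with $\Delta+1$ colors shows that $\sum_C\ell_C^d\leq(\Delta+1)\vol(\ell)=O(1)$. All intervals of $C$ meet the interval of its center, so their union has length at most $6\ell_C$. Therefore
\[
\int_0^1\sum_{C:\,C\cap S_x\neq\emptyset}|C|^{1-1/d}\,dx\leq6\sum_C\ell_C|C|^{1-1/d}\leq6\Big(\sum_C\ell_C^d\Big)^{1/d}n^{1-1/d}=O(n^{1-1/d}).
\]
Choose the best $x$ and delete all classes that meet $S_x$. Each remaining component is a union of classes and has at most $(1-\delta)n$ vertices. We recurse as in (i), keeping the partition $\cP$, and deleting all classes of a component once it has at most $n_0$ vertices. The bound for the bags is again a geometric sum. It implies the bound in (i), since $\|\{C\}\|=|C|^{1-1/d}$.
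\end{proof}

\subsection{Algorithmic applications}

We adapt the dynamic programs of~\cite{BBKMZ} so that they use no bound on the degree of $G_\cP$. Say that two partitions of a set \emph{connect} if their join has a single block. We need the main tool of the rank-based approach~\cite{BCKN}: given a weighted family $\mathcal A$ of partitions of a $k$-element set, one can find in $|\mathcal A|\,2^{O(k)}$ time a subfamily of size at most $2^k$ that contains, for every partition $Q$, a lightest member of $\mathcal A$ that connects with $Q$, if there is one. Arithmetic on weights is counted at unit cost.

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Run the algorithm of Theorem~\ref{thm:td}(i) for its polynomial time bound and check its output, which also takes polynomial time. If this fails, the input is not a fat graph. Below we use only the checked properties, so the algorithms are robust.

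Each problem asks for a lightest set $Y$, or its complement, such that $G-Y$ is edgeless or is a forest. In the connected variants $G[Y]$ must also be connected. Turn the decomposition into a nice tree decomposition of $G$ with an empty root bag, in which each bag $X_t$ lies in the union of the classes of an original bag. In the connected variants, treat $Y=\emptyset$ separately, guess a vertex $v_0\in Y$, and add it to all bags. Let $V_t$ be the union of the bags at and below $t$. A \emph{partial solution} at $t$ is a set $Y\subseteq V_t$ such that $G[V_t\setminus Y]$ is edgeless or a forest, as required. In the connected variants we also require that $v_0\in Y$ and that every component of $G[Y]$ meets $X_t$. The \emph{trace} of $Y$ is $Z:=X_t\setminus Y$.

Let $w:=n^{1-1/d}$. By \eqref{eq:holder}, the classes of a bag satisfy $\sum_C\log(|C|+1)=O(w)$. In particular $\ind(X_t)=O(w)$. An induced forest has at most $2\kappa$ vertices in a cluster, so there are at most $\prod_C(|C|+1)^{2\kappa}=2^{O(w)}$ traces. It remains to show that $2^{O(w)}$ partial solutions suffice for each trace.

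Connectivity in $G[V_t\setminus Y]$ defines a partition $P$ of the set of components of $G[Z]$. Connectivity in $G[Y]$ defines a partition $P'$ of the set of components of $G[X_t\setminus Z]$. Both ground sets have size at most $\ind(X_t)$. A full solution extending $Y$ likewise defines partitions $Q$ and $Q'$, using the vertices of $(V\setminus V_t)\cup X_t$. Replace $Y$ by another partial solution with the same trace and with partitions $P_1,P_1'$. The connectivity requirement is preserved if $P'_1$ connects with $Q'$.

For the forest requirement we may assume $Z\neq\emptyset$. Consider the bipartite multigraph whose nodes are the blocks of $P$ and of $Q$, with one edge for each element of the ground set. The requirement holds exactly when this multigraph is acyclic. By merging blocks of $Q$ we can then make it a tree; call the resulting partition $\hat Q$. If $|P_1|=|P|$ and $P_1$ connects with $\hat Q$, then counting nodes and edges shows that $P_1$ and $\hat Q$ also form a tree. So $P_1$ and $Q$ form a forest.

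Hence, among the partial solutions with a given trace and a given value of $|P|$, we need to preserve at most two conditions of the form ``connects with a given partition''. Two such conditions are equivalent to a single one, on the ground set obtained by identifying an element of the first ground set with an element of the second. By the result quoted above, we can keep $2^{O(w)}$ partial solutions so that every discarded one can be replaced, in any full solution, by a kept one that is no heavier. We form the candidates at each node from those kept at its children, and prune in this way. This takes $2^{O(w)}$ time per node and keeps an optimal solution at the root.
\end{proof}

\section{The lower bounds}

\subsection{Every weight function}

We superimpose grids of different scales. Given positive integers $m_1,\dots,m_T$, divide the unit cube into $m_t^d$ equal cubical cells, and let \emph{layer} $t$ consist of the balls circumscribed about these cells. Let $G$ be the intersection graph of all $n':=\sum_tm_t^d$ balls, where coinciding balls count as different vertices.

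\begin{lemma}\label{lem:layers}
Let $c:=(1-\beta)/(d+1)$. Every $\beta$-balanced separator $S$ of $G$ has at least $cn'$ vertices, or contains at least $c\,m_t^{d-1}$ balls of every layer $t$.
\end{lemma}
\begin{proof}
Suppose that $S$ contains fewer than $cm^{d-1}$ balls of some layer with $m_t=m$. Join each ordered pair of cells of this layer by the grid path that corrects the coordinates one at a time. A cell lies on at most $dm^{d+1}$ of these $m^{2d}$ paths, so $S$ meets less than a $cd$ fraction of them. Hence some component of $G-S$ contains the balls of a set of cells whose union $A$ has volume at least $1-cd$. In every layer, at most a $cd$ fraction of the cells are disjoint from $A$. The ball of any other cell belongs to $S$ or to that component. Thus $|S|\geq(1-cd-\beta)n'=cn'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Each layer induces a graph of bounded degree, so a $\kappa$-cluster contains at most $b=O(1)$ balls of each layer. Give each ball of layer $t$ the \emph{price} $\gamma'(t)$. A cluster with $k$ balls meets at most $k$ layers, and $\gamma'$ is nonincreasing, so its total price is at most $b\sum_{t\leq k}\gamma'(t)=b\gamma(k)$. Hence the weight of any partition of $S$ into clusters is at least $1/b$ times the price of $S$.

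Put $\eta:=\Gamma_\gamma(n)/(2n)^{1/d}$ and $x_t:=\gamma'(t)/\eta$ for $t\leq n$, so that $\sum_{t\leq n}x_t^d=2n$. Let $T$ be the last index with $x_T\geq1$, and take $m_t:=\lfloor x_t\rfloor$ for $t\leq T$. The omitted terms sum to at most $n$, so $n/2^d\leq n'\leq2n$. A ball of layer $t$ has price $\eta x_t\geq\eta m_t\geq\eta$. In both cases of Lemma~\ref{lem:layers}, the price of $S$ is therefore at least $c\eta n'=\Omega(n^{1-1/d}\Gamma_\gamma(n))$.

For congruent balls, let $T\leq n$ maximize $\gamma(T)/T^{1-1/d}$, and take $m_t=m:=\lfloor(n/T)^{1/d}\rfloor$ for all $t\leq T$. Then $n'=\Theta(n)$, and Lemma~\ref{lem:layers} gives $|S|\geq cTm^{d-1}$. A cluster has $k\leq bT$ balls, so $\gamma(k)/k\geq\gamma(bT)/(bT)\geq\gamma(T)/(bT)$ by concavity. The weight is thus at least $cm^{d-1}\gamma(T)/b$, as required.
\end{proof}

\subsection{Cliques instead of clusters}

\begin{theorem}\label{thm:hard}
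Let $\alpha\leq1/4$ and $\sigma\geq4$. Suppose that a polynomial-time algorithm, given a fat graph without a representation, finds a $(2/3)$-balanced separator and a partition $\cC$ of it into cliques with $\|\cC\|\leq Kn^{1-1/d}$, for a constant $K$. Then in every $3$-colorable graph one can find in polynomial time an independent set containing a $(3K)^{-d}$ fraction of the vertices.
\end{theorem}
\begin{proof}
Let $H$ be $3$-colorable, and let $G$ be the complement of the disjoint union of two copies of~$H$. The vertices of $G$ can be partitioned into three cliques. Inside a ball of radius $4$, choose three disjoint unit balls, one for each clique, and outside them a separate point for each edge of $G$. Represent a vertex by the ball of its clique together with the points of its edges. This shows that $G$ is a fat graph.

Run the algorithm on $G$, and let $n:=|V(G)|$. Either the separator $S$ contains a whole copy of $V(H)$, or $G-S$ is connected. In both cases $|S|\geq n/3$. If the largest clique in $\cC$ has $\omega$ vertices, then
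\[
n/3\leq\sum_{t\leq\omega}N_t(\cC)\leq\omega^{1/d}\|\cC\|\leq K\omega^{1/d}n^{1-1/d},
\]
so $\omega\geq n/(3K)^d$. At least half of this clique lies in one copy of $H$, where it is an independent set.
\end{proof}

The preprint~\cite{OAI} shows that, for every fixed $0<\delta<1/3$, it is $\mathsf{NP}$-hard to distinguish $3$-colorable graphs from graphs in which no independent set contains a $\delta$ fraction of the vertices. Given that result, the algorithm of Theorem~\ref{thm:sep} cannot output cliques unless $\mathsf P=\mathsf{NP}$. No other statement in this paper relies on it.

\section{Conclusion}

We have determined the worst-case weight of clique-based separators for fat objects, for every concave weight function. One separator attains all of these bounds, and it can be found in polynomial time from the graph. Several questions remain.
\begin{itemize}
\item Theorem~\ref{thm:hard} uses disconnected objects and the full strength of the bound on $\|\cC\|$. Can a partition into cliques be computed for ball graphs, or for all fat graphs if we only ask for weight $O(n^{1-1/d})$ with $\gamma(t)=\log(t+1)$?
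\item Our algorithm uses the ellipsoid method, and its exponent depends on $d$, $\alpha$ and $\sigma$. Is near-linear time possible?
\item Which other problems can be solved in $2^{O(n^{1-1/d})}$ time on ball graphs with arbitrary radii? For \textsc{Dominating Set} there are conditional negative results~\cite{BK}. Our methods do not settle \textsc{Hamiltonian Cycle}.
\end{itemize}

\end{document}
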